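\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dt}{\partial_{0,\rho}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Growth Bound of Semigroups\\ Associated with Evolutionary Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper concerns the long-time behaviour of \emph{evolutionary equations} in the sense of Picard \cite{Pic},
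\[
\left(\dt M(\dt)+A\right)u=f.
\]
Here $\dt$ is the time derivative on an exponentially weighted $L_2$-space of functions with values in a Hilbert space $H$, the operator $A$ is closed and densely defined in $H$, and the \emph{material law} $M$ is an analytic $L(H)$-valued function.

There are two notions of exponential stability for such equations. The first asks that decaying right-hand sides produce decaying solutions. It is governed by the abscissa of boundedness $s_0$ of $z\mapsto(zM(z)+A)^{-1}$, see \cite[Theorem 2.1.3]{T}, \cite[Chapter 11]{STW} and, for recent applications, \cite{W}. The second refers to the initial value problem. Trostorff \cite{T,T2} associated with the equation a semigroup $T$, which acts on pairs of a present value and a history, the latter measured with a weight $\e^{-2\mu t}$. Stability then means that the growth bound $\omega(T)$ is negative.

For $M=1$ the two notions are linked by the Gearhart--Pr\"u\ss{} Theorem \cite{G,P}. For general material laws the strongest result known to us is \cite[Theorem 3.3.7]{T}. It gives $\omega(T)\le\mu$ if $T$ is a $C_0$-semigroup, $s_0<\mu$, the set $\C_{\Re>\mu}\setminus D(M)$ is discrete, and two further conditions hold. The first, (GP-1), requires
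\[
\Phi_\lambda(z):=zM(z)-(z+\lambda)M(z+\lambda)
\]
to be bounded on $\C_{\Re>\mu}$ for each $\lambda>0$. The second, (GP-2), requires the boundedness of the operator which turns a history into a source term. Whether $\omega(T)<s_0$ can occur is posed as an open problem in \cite[Section 3.5]{T}, where examples are expected among differential-algebraic equations.

Since $T$ shifts the history, $\omega(T)$ is at least $\mu$. The statement one would like to have is therefore
\begin{equation}\tag{GP}\label{GP}
\omega(T)=\max\{\mu,s_0\}
\end{equation}
whenever $T$ is a $C_0$-semigroup. We prove that the inequality ``$\ge$'' always holds (Theorem \ref{thm:lower}), so the open problem has a negative answer. We then obtain \eqref{GP} from (GP-1) alone, for a single $\lambda$ and without (GP-2) (Theorem \ref{thm:differences}). If $\dim H<\infty$, no condition is needed (Theorem \ref{thm:finite}).

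In general, however, \eqref{GP} is false, and our main result identifies the function that has to replace the resolvent. For \emph{non-degenerate} problems, which include all those where $M(+\infty)$ has dense range, we show without any condition on $\Phi_\lambda$ that
\[
\omega(T)=\max\{\mu,s_1\},
\]
where $s_1$ is the abscissa of boundedness of the \emph{logarithmic derivative}
\[
z\mapsto(zM(z)+A)^{-1}\,\tfrac{\mathrm d}{\mathrm dz}\big(zM(z)+A\big)
\]
(Theorem \ref{thm:main}). For these problems \eqref{GP} holds as soon as $(zM(z))'$ is bounded on \emph{some} right half plane, however far to the right (Theorem \ref{thm:far}). This is sharp: if $zM(z)-z$ is allowed to grow at any prescribed rate, then $\omega(T)$ can be any number larger than $\mu$ although $s_0\le\mu$. This happens even with $A$ skew-selfadjoint and $zM(z)$ uniformly strictly accretive (Theorem \ref{thm:counter}).

Section \ref{sec:setting} recalls the semigroup. Sections \ref{sec:lower} and \ref{sec:upper} contain the lower and upper bounds. Section \ref{sec:examples} is devoted to applications and counterexamples, and Section \ref{sec:notes} to related work and to what remains open. Hilbert spaces are complex, and inner products are linear in the second argument.

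\section{The semigroup of an evolutionary problem}\label{sec:setting}

In this section we fix the setting of \cite[Chapter 3]{T} and reduce the study of the growth bound to the first component of the semigroup.

Let $H\ne\{0\}$ be a Hilbert space. For an interval $I$ and $\sigma\in\R$, the space $H_\sigma(I;H)$ carries the norm $|f|_\sigma=(\int_I|f(t)|^2\e^{-2\sigma t}\dd t)^{1/2}$, and $H^1_\sigma(\R;H)$ is the corresponding Sobolev space. Functions on a half line are extended by zero. We use the one-sided and two-sided Laplace transforms
\[
\hat f(z)=\int_0^\infty\e^{-zt}f(t)\dd t,\qquad \tilde f(z)=\int_\R\e^{-zt}f(t)\dd t.
\]
If $F:\C_{\Re>\nu}\to L(H)$ is bounded and analytic and $\sigma>\nu$, then $F(\partial_{0,\sigma})$ is the operator on $H_\sigma(\R;H)$ which multiplies $\tilde f$ by $F$ on the line $\Re z=\sigma$. It preserves $H^1_\sigma(\R;H)$, is causal, and does not depend on $\sigma$ on intersections of these spaces \cite[Theorem 1.2.9]{T}.

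Let $A$ be closed and densely defined in $H$, and let $M:D(M)\subseteq\C\to L(H)$ be analytic. We write
\[
Q(z):=zM(z),\qquad P(z):=Q(z)+A,\qquad S(z):=P(z)^{-1}.
\]
We fix $\rho>0$ such that $M$ and $S$ exist and are bounded on $\C_{\Re>\rho'}$ for some $\rho'<\rho$, and we fix $\mu\le\rho$. As in \cite{T}, $M$ is assumed to be \emph{regularizing}, that is,
\[
M_0x:=\big(M(\dt)\chi_{\R_{\ge0}}x\big)(0+)
\]
exists for all $x\in H$. The Laplace transform of $M(\dt)\chi_{\R_{\ge0}}x$ is $M(z)x/z$, so $M(\lambda)\to M_0$ strongly as $\lambda\to+\infty$.

\begin{defn*}
Let $F$ be analytic on some right half plane. Its \emph{abscissa of boundedness} $s(F)\in[-\infty,\infty]$ is the infimum of all $\nu$ such that $F$ has a bounded analytic continuation to $\C_{\Re>\nu}$. The continuation is again denoted by $F$. We set
\[
s_0:=s(S),\qquad s_1:=s(SQ').
\]
\end{defn*}

\begin{rem}
The number $s_0(M,A)$ of \cite{T} requires in addition that $S(z)$ be the inverse of $P(z)$ at all points of $D(M)\cap\C_{\Re>\nu}$. Thus $s_0\le s_0(M,A)$. Equality holds if these sets are connected, because the identities $S(z)P(z)x=x$ and $\langle P(z)^*y|S(z)h\rangle=\langle y|h\rangle$, for $x\in D(A)$, $y\in D(A^*)$ and $h\in H$, persist under analytic continuation. The values of $M$ on further components have no influence on the equation, so we disregard them.
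\end{rem}

\begin{defn*}
Let $\U$ be the space of all $u\in H^1_\rho(\R;H)$ such that $u(t)\in D(A)$ and
\[
(\dt M(\dt)u)(t)+Au(t)=0
\]
for almost every $t>0$. Put $Y:=H_\mu(\R_{\le0};H)$ and $u_t(s):=u(t+s)$ for $s\le0$. We define
\[
D_\rho:=\{(u(0),u_0)\,;\,u\in\U\},\qquad X:=\overline{D_\rho}\subseteq H\times Y.
\]
\end{defn*}

\begin{lem}\label{lem:laplace}
Let $u\in\U$ and $g:=u_0$. Then
\[
P(z)\hat u(z)=(M(\dt)g)(0-)-z\,\widehat{M(\dt)g}(z)\qquad(\Re z>\rho).
\]
In particular, $u$ is determined by $g$.
\end{lem}

\begin{proof}
Let $p:=M(\dt)u\in H^1_\rho(\R;H)$. Causality gives $p(0)=(M(\dt)g)(0-)$ and $\hat p=M\hat u+\widehat{M(\dt)g}$. Since $p'+Au=0$ on $\R_{>0}$ and $A$ is closed, we have $z\hat p(z)-p(0)+A\hat u(z)=0$.
\end{proof}

The right-hand side in the lemma is the Laplace transform of the source term $\delta_0\Gamma^\rho_{(M,A)}g-K_\rho g$ of \cite[Section 3.2]{T}. Together with \cite[Proposition 3.2.6]{T}, this shows that $D_\rho$ and $X$ are the spaces $D_\rho$ and $X^\mu_\rho$ defined there. The semigroup $T=T_{(M,A)}$ is given on $D_\rho$ by $T(t)(u(0),u_0):=(u(t),u_t)$. For $\xi=(u(0),u_0)$ we have
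\begin{equation}\label{eq:norm}
|T(t)\xi|^2=|u(t)|^2+\e^{2\mu t}\Big(|u_0|_\mu^2+\int_0^t|u(s)|^2\e^{-2\mu s}\dd s\Big).
\end{equation}
Orbits starting in $D_\rho$ are continuous. Hence an estimate
\begin{equation}\label{eq:ext}
|u(t)|\le C\e^{\sigma t}|(u(0),u_0)|\qquad(u\in\U,\ t\ge0)
\end{equation}
implies that $T$ extends to a $C_0$-semigroup on $X$ with $\omega(T)\le\max\{\mu,\sigma\}$.

\emph{From now until the end of Section \ref{sec:upper} we assume that $T$ extends to a $C_0$-semigroup on $X$.} We write $\omega:=\omega(T)$. By density, each $\xi=(x,g)\in X$ has an orbit of the form $(u(t),u_t)$, where $u_0=g$ and $u$ is continuous on $\R_{\ge0}$, and \eqref{eq:norm} remains valid.

For $\Re z>\omega$ let $R(z)$ be the resolvent of the generator, and let $r(z)\in L(X;H)$ be its first component, so that $r(z)\xi=\hat u(z)$. The function $r$ is analytic, and it is bounded on $\C_{\Re>\omega+\varepsilon}$ for each $\varepsilon>0$. For $\Re z>\mu$, $t\le 0$ and $g\in Y$ we put
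\[
e_z(t):=\e^{zt},\qquad (J(z)g)(t):=\int_t^0\e^{z(t-s)}g(s)\dd s.
\]
Then $|e_z|_\mu^2=(2(\Re z-\mu))^{-1}$ and $\|J(z)\|\le(\Re z-\mu)^{-1}$.

\begin{lem}\label{lem:resolvent}
For $\Re z>\max\{\mu,\omega\}$ and $\xi=(x,g)\in X$ we have
\[
R(z)\xi=\big(r(z)\xi,\ e_z\,r(z)\xi+J(z)g\big).
\]
If $\omega>\mu$, then $r$ is unbounded on $\C_{\Re>\omega}$.
\end{lem}

\begin{proof}
The formula follows from $\int_0^\infty\e^{-zs}u(t+s)\dd s=(J(z)g)(t)+\e^{zt}\hat u(z)$ for $t\le0$. If $\omega>\mu$ and $r$ were bounded on $\C_{\Re>\omega}$, then so would be $R$. By the Gearhart--Pr\"u\ss{} Theorem \cite[Theorem V.1.11]{EN}, a $C_0$-semigroup on a Hilbert space is exponentially stable if the resolvent of its generator exists and is bounded on $\C_{\Re>0}$. This would apply to $t\mapsto\e^{-\omega t}T(t)$, whose growth bound is $0$.
\end{proof}

\section{A lower bound for the growth bound}\label{sec:lower}

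The space $X$ may be a proper subspace of $H\times Y$. We show that it is nevertheless large enough to recover $S$ on all of $H$. For $\Re w>\rho$ define $E(w)\in L(H;H\times Y)$ by
\[
E(w)y:=(S(w)y,\ e_wS(w)y).
\]
The vectors $E(w)y$ need not belong to $X$, but their differences do.

\begin{lem}\label{lem:exp}
Let $y\in H$ and $\Re w,\Re w'>\rho$. Then $E(w)y-E(w')y\in D_\rho$, and for $\Re z>\max\{\rho,\omega\}$ with $z\ne w,w'$ we have
\[
r(z)\big(E(w)y-E(w')y\big)=\frac{S(z)-S(w)}{w-z}\,y-\frac{S(z)-S(w')}{w'-z}\,y.
\]
\end{lem}

\begin{proof}
The function $f:=(e_w-e_{w'})y$ is supported in $\R_{\le0}$ and vanishes at $0$, so it belongs to $H^1_\rho(\R;H)$. Hence $u:=S(\dt)f\in H^1_\rho(\R;H)$. Since $A\tilde u=\tilde f-Q\tilde u$ is square integrable on the line $\Re s=\rho$, we have $u\in H_\rho(\R;D(A))$ and $\dt M(\dt)u+Au=f$. Thus $u\in\U$.

On that line the transform of $e_wy$ is $y/(w-s)$, and
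\[
\frac{S(s)y}{w-s}=\frac{S(w)y}{w-s}+\frac{S(s)-S(w)}{w-s}\,y.
\]
The first summand is the transform of $e_wS(w)y$. The second lies in the Hardy space $\mathcal H^2(\C_{\Re>\rho};H)$, so by the Paley--Wiener Theorem it is the transform of a function supported in $\R_{\ge0}$. Subtracting the same identity for $w'$ gives $u_0=e_wS(w)y-e_{w'}S(w')y$ and the formula for $\hat u$. Finally, $u(0)=S(w)y-S(w')y$ by continuity.
\end{proof}

\begin{thm}\label{thm:lower}
We have $\omega(T)\ge\max\{\mu,s_0\}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:exp} there is $u\in\U$ with $u_0\neq0$, so \eqref{eq:norm} gives $\omega\ge\mu$. Choose $\lambda>0$ with $\omega+\lambda>\rho$. Lemma \ref{lem:exp} with $w=z+\lambda$ and $w'=z+2\lambda$ yields
\[
S(z)=2S(z+\lambda)-S(z+2\lambda)+2\lambda\,r(z)\big(E(z+\lambda)-E(z+2\lambda)\big)
\]
for $\Re z>\max\{\rho,\omega\}$. The right-hand side is analytic on $\C_{\Re>\omega}$ and bounded on $\C_{\Re>\omega+\varepsilon}$ for each $\varepsilon>0$. Hence $s_0\le\omega$.
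\end{proof}

\section{Theorems of Gearhart--Pr\"u\ss{} type}\label{sec:upper}

We turn to upper bounds. In view of Lemma \ref{lem:resolvent}, the main task is to estimate $r$ near the line $\Re z=\omega$ in terms of its values further to the right.

\subsection{Material laws with bounded differences}

In this subsection we impose the following condition.
\begin{equation}\tag{BD}\label{BD}
\begin{minipage}{0.82\textwidth}
For some $\lambda>0$, the function $\Phi(z):=Q(z)-Q(z+\lambda)$ has a bounded analytic continuation to $\C_{\Re>\mu}$.
\end{minipage}
\end{equation}
By the theorem on removable singularities, \eqref{BD} holds if $\C_{\Re>\mu}\setminus D(M)$ is discrete and (GP-1) is satisfied.

\begin{lem}\label{lem:lipschitz}
Assume \eqref{BD}. Then $Q$ continues analytically to $\C_{\Re>\mu}$, and there is $C$ such that
\[
\|Q(s)-Q(z)\|\le C(1+|s-z|)\qquad(s,z\in\C_{\Re>\mu}).
\]
\end{lem}

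\begin{proof}
The continuation is given by $Q(z)=Q(z+k\lambda)+\sum_{j=0}^{k-1}\Phi(z+j\lambda)$ with $k$ large. Since $\|Q(s)\|\le C|s|$ on $\C_{\Re>\rho}$, Cauchy's estimate on discs of radius $k\lambda/2$ shows that $Q''(z+k\lambda)\to0$ as $k\to\infty$. Therefore
\[
\|Q''(z)\|\le\sum_{j\ge0}\|\Phi''(z+j\lambda)\|\le\sum_{j\ge0}\frac{2\|\Phi\|_\infty}{(\Re z-\mu+j\lambda)^2},
\]
and $Q''$ is bounded on $\C_{\Re>\mu+\lambda}$. By Taylor's formula, $\lambda Q'+\Phi$ is bounded on this half plane, so $Q$ is Lipschitz continuous there. The assertion follows from $Q(z)=Q(z+\lambda)+\Phi(z)$.
\end{proof}

The next lemma replaces (GP-2). The operator in (GP-2) need not be estimated itself, because only a difference of two values of its Laplace transform enters.

\begin{lem}\label{lem:B}
Assume \eqref{BD}. There is an analytic function $B:\C_{\Re>\mu}\to L(Y;H)$, bounded on $\C_{\Re>\mu+\delta}$ for each $\delta>0$, such that
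\[
P(z)\hat u(z)-P(z+\lambda)\hat u(z+\lambda)=B(z)u_0\qquad(u\in\U,\ \Re z>\rho).
\]
\end{lem}

\begin{proof}
For $s,z\in\C_{\Re>\mu}$ put
\[
k_z(s):=\frac{Q(s)-Q(z)}{s-z},\qquad q_z(s):=k_z(s)-k_{z+\lambda}(s)=-\frac{\lambda k_z(s)+\Phi(z)}{s-z-\lambda}.
\]
Let $\Re z>\mu+\delta$. By Lemma \ref{lem:lipschitz}, $\|k_z(s)\|\le C(1+2/\delta)$ for $|s-z|\ge\delta/2$, and the maximum principle extends this to $|s-z|<\delta/2$. The two expressions for $q_z$ now give
\[
\|q_z(s)\|\le\frac{C_\delta}{1+|s-z|}\qquad(\Re s>\mu,\ \Re z>\mu+\delta).
\]
For $g\in C_c^\infty(\R_{<0};H)$ and $\sigma>\mu$ define
\[
B(z)g:=\frac1{2\pi}\int_\R q_z(s)\tilde g(s)\dd t\qquad(s=\sigma+\ii t).
\]
This is analytic in $z$ and, by Cauchy's theorem, independent of $\sigma$. The Cauchy--Schwarz inequality and Plancherel's theorem give $|B(z)g|\le C'_\delta|g|_\sigma$, with $C'_\delta$ independent of $\sigma$. Letting $\sigma\to\mu$, we see that $B(z)$ extends to $Y$ with the stated bounds.

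Now let $\rho<\sigma<\Re z$ and $w:=z+\lambda$. By Plancherel's theorem,
\[
\hat h(z)=\frac1{2\pi}\int_\R\frac{\tilde h(s)}{z-s}\dd t\qquad(h\in H_\sigma(\R;H)).
\]
Since $\hat g=0$, the terms containing $Q(z)$ and $Q(w)$ do not contribute to $B(z)g$. Thus
\begin{align*}
B(z)g&=\frac1{2\pi}\int_\R\Big(\frac{s}{w-s}-\frac{s}{z-s}\Big)M(s)\tilde g(s)\dd t
=\frac1{2\pi}\int_\R\Big(\frac{w}{w-s}-\frac{z}{z-s}\Big)M(s)\tilde g(s)\dd t\\
&=w\,\widehat{M(\dt)g}(w)-z\,\widehat{M(\dt)g}(z).
\end{align*}
Both sides are continuous in $g\in H_\rho(\R_{\le0};H)\hookrightarrow Y$, so the identity holds for $g=u_0$. Lemma \ref{lem:laplace} completes the proof.
\end{proof}

\begin{thm}\label{thm:differences}
If \eqref{BD} holds, then $\omega(T)=\max\{\mu,s_0\}$.
\end{thm}

\begin{proof}
We have $P(z+\lambda)=P(z)-\Phi(z)$. Hence Lemma \ref{lem:B} gives
\[
r(z)\xi=\big(1-S(z)\Phi(z)\big)r(z+\lambda)\xi+S(z)B(z)g
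\]
for $\xi=(x,g)\in D_\rho$ and $\Re z>\max\{\rho,\omega\}$. By density, Theorem \ref{thm:lower} and analytic continuation, this holds for all $\xi\in X$ and $\Re z>\omega$. If $\omega>\max\{\mu,s_0\}$, then the right-hand side is bounded by $C|\xi|$ on $\C_{\Re>\omega}$, which contradicts Lemma \ref{lem:resolvent}.
\end{proof}

\subsection{Non-degenerate problems}

We now drop \eqref{BD}.

\begin{defn*}
The problem is \emph{non-degenerate} if $S(\lambda)\to0$ in the weak operator topology as $\lambda\to+\infty$.
\end{defn*}

\begin{rem}
This is the case if $M_0$ has dense range. Indeed, for $x\in D(A)$ we have $S(\lambda)M(\lambda)x=\lambda^{-1}(x-S(\lambda)Ax)\to0$, and hence $S(\lambda)M_0x\to0$. Since $S$ is bounded, $S(\lambda)\to0$ strongly.
\end{rem}

\begin{lem}\label{lem:full}
Let the problem be non-degenerate. Then $X=H\times Y$, and
\[
(w-z)\,r(z)(x,e_wx)=S(z)\big(Q(w)-Q(z)\big)x
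\]
for all $x\in H$ and $\Re z,\Re w>\max\{\rho,\omega\}$.
\end{lem}

\begin{proof}
As $\lambda\to+\infty$, $E(\lambda)y\to0$ weakly in $H\times Y$. Letting $w'=\lambda\to+\infty$ in Lemma \ref{lem:exp}, we obtain $E(w)y\in X$ and $(w-z)r(z)E(w)y=(S(z)-S(w))y$. For $x\in D(A)$ and $y=P(w)x$, this says that $(x,e_wx)\in X$ and that the asserted formula holds. Both statements extend to $x\in H$ by density.

Letting $w\to+\infty$ gives $(x,0)\in X$, and therefore $(0,e_wx)\in X$. The functions $e_wx$ are total in $Y$ by the uniqueness theorem for the Laplace transform.
\end{proof}

\begin{defn*}
For a non-degenerate problem, $\Re z>\omega$ and $\Re w>\mu$, we define $\Delta(z,w)\in L(H)$ by
\[
\Delta(z,w)x:=x+(w-z)\,r(z)(x,e_wx).
\]
\end{defn*}

By Lemma \ref{lem:full}, $\Delta(z,w)$ is the bounded extension of $S(z)P(w)$ when $z$ and $w$ lie far to the right. The point of the definition is that $\Delta$ is analytic in $w$ on all of $\C_{\Re>\mu}$, even where $M$ is not defined.

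\begin{prop}\label{prop:Delta}
Let the problem be non-degenerate.
\begin{enumerate}[(a)]
\item For $z,w,w'\in\C_{\Re>\omega}$ we have $\Delta(z,w)\Delta(w,w')=\Delta(z,w')$ and $\Delta(z,w)S(w)=S(z)$. In particular, $\Delta(z,w)^{-1}=\Delta(w,z)$.
\item If $\omega>\mu$ and $\lambda>0$, then $z\mapsto\Delta(z,z+\lambda)$ is unbounded on $\C_{\Re>\omega}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Far to the right, the identities follow from $\Delta(z,w)\supseteq S(z)P(w)$. By Theorem \ref{thm:lower}, all terms are analytic in each variable on $\C_{\Re>\omega}$, so the identities persist.

(b) Let $\xi=(x,g)\in X$, $\Re z>\omega$, $w:=z+\lambda$ and $x_z:=r(z)\xi$. The first component of the resolvent identity reads $r(z)=r(w)+\lambda r(w)R(z)$. With Lemma \ref{lem:resolvent} it becomes
\[
x_z=r(w)\xi+\lambda r(w)(x_z,e_zx_z)+\lambda r(w)(0,J(z)g).
\]
Moving the middle term to the left produces $\Delta(w,z)x_z$. By (a),
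\[
r(z)\xi=\Delta(z,z+\lambda)\Big(r(z+\lambda)\xi+\lambda\,r(z+\lambda)(0,J(z)g)\Big).
\]
Since $\omega>\mu$, the bracket is bounded by $C|\xi|$ on $\C_{\Re>\omega}$. But $r$ is unbounded there by Lemma \ref{lem:resolvent}.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let the problem be non-degenerate. Then
\[
\omega(T)=\max\{\mu,s_1\},
\]
where $s_1$ is the abscissa of boundedness of $z\mapsto(zM(z)+A)^{-1}(zM(z))'$.
\end{thm}

\begin{proof}
Define $\Lambda(z)x:=r(z)(x,e_zx)$ for $\Re z>\omega$. Since $\omega\ge\mu$, the function $\Lambda$ is analytic, and it is bounded on $\C_{\Re>\omega+\varepsilon}$ for each $\varepsilon>0$. Dividing the formula of Lemma \ref{lem:full} by $w-z$ and letting $w\to z$, we find $\Lambda=SQ'$ far to the right. Hence $\max\{\mu,s_1\}\le\omega$.

Suppose that this inequality is strict. Then $\|\Lambda\|\le C$ on $\C_{\Re>\omega}$. Differentiating $\Delta(z,w+h)=\Delta(z,w)\Delta(w,w+h)$ at $h=0$ gives
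\[
\frac{\mathrm d}{\mathrm dt}\Delta(z,z+t)=\Delta(z,z+t)\Lambda(z+t),\qquad\Delta(z,z)=1.
\]
By Gronwall's lemma, $\|\Delta(z,z+1)\|\le\e^{C}$ for $\Re z>\omega$. This contradicts Proposition \ref{prop:Delta}(b).
\end{proof}

For $M=1$ we have $SQ'=(z+A)^{-1}$, the function in the classical theorem. The next result shows that $S$ suffices under a condition which involves $M$ only far to the right. Nothing is assumed about $M$ near the line $\Re z=\mu$.

\begin{thm}\label{thm:far}
Let the problem be non-degenerate. Assume that there is $\kappa\ge\rho$ such that for each $\varepsilon>0$ there is $C_\varepsilon$ with
\begin{equation}\label{eq:relative}
|Q'(z)^*y|\le\varepsilon|P(z)^*y|+C_\varepsilon|y|\qquad(\Re z>\kappa,\ y\in D(A^*)).
\end{equation}
Then $\omega(T)=\max\{\mu,s_0\}$. In particular, this holds if $(zM(z))'$ is bounded on some right half plane.
\end{thm}

\begin{proof}
Suppose that $\omega>\max\{\mu,s_0\}$, and choose $\lambda>0$ with $\omega+\lambda>\kappa$. By Proposition \ref{prop:Delta}(b) there are $z_n\in\C_{\Re>\omega}$ such that $\|\Delta(z_n,w_n)\|\to\infty$, where $w_n:=z_n+\lambda$. Since $\Delta(w_n,z_n)$ is the inverse of $\Delta(z_n,w_n)$, there are unit vectors $y_n$ with
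\[
\Delta(w_n,z_n)^*y_n\to0.
\]
As $S$ is bounded on $\C_{\Re>\omega}$, Proposition \ref{prop:Delta}(a) gives
\[
p_n:=S(w_n)^*y_n=S(z_n)^*\Delta(w_n,z_n)^*y_n\to0.
\]
Note that $p_n\in D(A^*)$ and $P(w_n)^*p_n=y_n$. For $t\in[0,1]$, Lemma \ref{lem:full} yields
\[
F_n(t):=\Delta(w_n,w_n+t)^*y_n=y_n+\big(Q(w_n+t)-Q(w_n)\big)^*p_n=P(w_n+t)^*p_n.
\]
By the definition of $\Delta$, the functions $F_n$ are uniformly bounded. Moreover, \eqref{eq:relative} gives $|F_n'(t)|\le\varepsilon|F_n(t)|+C_\varepsilon|p_n|$ for every $\varepsilon>0$. Hence $F_n'\to0$ uniformly, and so $F_n(t)-y_n\to0$.

Consider the analytic functions
\[
\varphi_n(\zeta):=\langle y_n|\Delta(w_n,z_n+\zeta)y_n\rangle\qquad(\Re\zeta>\mu-\omega).
\]
They are locally uniformly bounded, because $r$ is bounded on $\C_{\Re>\omega+\lambda}$ and $|e_{z_n+\zeta}|^2_\mu\le(2(\Re\zeta+\omega-\mu))^{-1}$. We have just shown that $\varphi_n\to1$ on $[\lambda,\lambda+1]$. By Vitali's theorem, $\varphi_n(0)\to1$. This contradicts $\Delta(w_n,z_n)^*y_n\to0$.
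\end{proof}

\subsection{Finite-dimensional state spaces}

In finite dimensions, neither \eqref{BD} nor non-degeneracy is needed.

\begin{thm}\label{thm:finite}
If $\dim H<\infty$, then $\omega(T)=\max\{\mu,s_0\}$.
\end{thm}

\begin{proof}
Suppose that $\max\{\mu,s_0\}<\nu<\omega$. We split
\[
T(1)\xi=\big(0,\chi_{\R_{\le-1}}u_1\big)+\big(u(1),\chi_{[-1,0]}u_1\big).
\]
As an operator from $X$ to $H\times Y$, the first summand has norm at most $\e^\mu$. The second is compact: if $\xi_n\to0$ weakly, then the corresponding solutions tend to $0$ boundedly and pointwise on $[0,1]$. After composing with the orthogonal projection onto $X$, we see that $T(1)$ has essential norm at most $\e^\mu$. Its spectral radius is $\e^\omega>\e^\mu$. Hence $T(1)^*$ has an eigenvector $\eta\ne0$ with an eigenvalue of modulus $\e^\omega$, and
\begin{equation}\label{eq:eigen}
|\langle\eta|\xi\rangle|\le|\eta|\,\e^{-\omega n}|T(n)\xi|\qquad(\xi\in X,\ n\in\mathbb N).
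\end{equation}

Let $u\in\U$ and $\xi=(u(0),u_0)$. We claim that $\int_0^\infty|u(t)|^2\e^{-2\nu t}\dd t<\infty$. This is clear if $\nu\ge\rho$, so let $\nu<\rho$. Since $A$ is bounded,
\[
f:=\dt M(\dt)u+Au\in H_\rho(\R_{\le0};H)\subseteq H_\nu(\R;H).
\]
Hence $u=S(\dt)f=S(\partial_{0,\nu})f\in H_\nu(\R;H)$, which proves the claim.

By \eqref{eq:norm}, it follows that $\liminf_{t\to\infty}\e^{-\omega t}|T(t)\xi|=0$. As $T$ is bounded on $[0,1]$, the same is true along the integers. Now \eqref{eq:eigen} shows that $\eta$ is orthogonal to the dense subspace $D_\rho$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

We first apply the results to three classes of equations. We then show that their hypotheses cannot be omitted.

\subsection{Differential-algebraic equations}

Let $M(z)=M_0+z^{-1}M_1$ with $M_0,M_1\in L(H)$, and assume that $T$ extends to a $C_0$-semigroup for one $\mu\le\rho$. By \cite[Proposition 3.4.5]{T} and its proof, it then does so for all $\mu\le\rho$. Moreover, the first component of $T(t)(x,g)$ is $T_1(t)x$, where $T_1$ is a $C_0$-semigroup on the closure of $\{u(0)\,;\,u\in\U\}$, and $(x,0)\in X$ for all $x$ in this closure. Although $T_1$ may act on a proper subspace of $H$, its growth bound is determined by the resolvent on the whole space.

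\begin{cor}
We have $\omega(T_1)=s_0$.
\end{cor}

\begin{proof}
Condition \eqref{BD} holds with $\Phi=-\lambda M_0$. By \eqref{eq:norm} and Theorem \ref{thm:differences},
\[
\max\{\mu,\omega(T_1)\}=\omega(T)=\max\{\mu,s_0\}
\]
for all $\mu\le\rho$. Let $\mu\to-\infty$.
\end{proof}

\subsection{Integro-differential equations}

In both results of this subsection we assume that $T$ extends to a $C_0$-semigroup on $X$. In contrast to \cite[Subsection 3.4.3]{T}, no differentiability of a convolution kernel is required.

\begin{cor}
Let $-A$ generate an analytic semigroup, and let $M=1+\hat k$, where $t\mapsto\e^{-\nu t}k(t)\in L(H)$ is Bochner integrable on $\R_{\ge0}$ for some $\nu$. Then $\omega(T)=\max\{\mu,s_0\}$.
\end{cor}

\begin{proof}
Here $M_0=1$. Far to the right, $\|(z+A)^{-1}\|\le C/|z|$ and $\|\hat k(z)\|\le1/(2C)$. Hence $\|S(z)\|\le2C/|z|$, and so $|z||y|\le2C|P(z)^*y|$. By the Riemann--Lebesgue lemma, $Q'(z)=1+\hat k(z)+z\hat k'(z)=o(|z|)$ as $|z|\to\infty$ in such a half plane. Thus \eqref{eq:relative} holds, and Theorem \ref{thm:far} applies.
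\end{proof}

\begin{cor}\label{cor:scalar}
Let $A$ be $m$-accretive. Assume that $Q(z)=q(z)1$, where $q:\C_{\Re>\nu}\to\C$ is analytic with $\Re q\ge0$, and that $M_0\ne0$. Then $\omega(T)\le\max\{\mu,\nu\}$.
\end{cor}

\begin{proof}
The problem is non-degenerate. Since $q$ is not constant, $\Re q>0$, and hence $\|S(z)\|\le1/\Re q(z)$. The Schwarz--Pick lemma gives $|q'(z)|\le\Re q(z)/(\Re z-\nu)$. Therefore $\|S(z)Q'(z)\|\le(\Re z-\nu)^{-1}$, so $s_1\le\nu$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{A counterexample to the Gearhart--Pr\"u\ss{} formula}

For operator-valued material laws, accretivity gives no control of the growth bound.

\begin{thm}\label{thm:counter}
Let $\nu\le\mu<\omega_0$ and $\rho>\max\{0,\mu\}$, and let $\phi:\R_{\ge0}\to\R_{\ge1}$ be non-decreasing and unbounded. There exist a separable Hilbert space $H$, a skew-selfadjoint operator $A$ and a regularizing material law $M$ on $\C_{\Re>\nu}\setminus\{0\}$ with $M_0=1$ such that
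\begin{enumerate}[(a)]
\item $\Re\langle x|zM(z)x\rangle\ge|x|^2$ for all $x\in H$ and $z\in D(M)$, so that $s_0\le\nu$;
\item $\|zM(z)-z\|\le C\phi(|z|)$ for all $z\in D(M)$;
\item $T$ extends to a $C_0$-semigroup on $H\times Y$, and $\omega(T)=\omega_0$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $\phi(t)\le1+\sqrt t$. Put $\gamma:=1-\nu$ and $\beta:=\omega_0+\gamma>1$. The proof has four steps.

\emph{Step 1: construction.} Fix $n\ge2$. On $\C^n$ let
\[
N(x_1,\dots,x_n):=(x_2,\dots,x_n,0),\qquad D:=\operatorname{diag}(d_1,\dots,d_n),\qquad d_j:=\beta^{2(j-1)}d_1,
\]
where $d_1\ge1$ is still to be chosen, and let $L:=4d_n^2$. For $\Re\zeta>1$ define
\[
W_n(\zeta):=\frac{L}{\zeta+L}\,D\Big(1-\frac\beta\zeta N\Big),\qquad P_n(\zeta):=\zeta+W_n(\zeta).
\]
As $d_1\to\infty$, we have $D^{-1}P_n(\zeta)\to1-\beta N/\zeta$ locally uniformly. Hence
\[
P_n(\beta)^{-1}P_n'(\beta)\to\beta^{-1}(1-N)^{-1}N.
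\]
The limit maps the last unit vector to $\beta^{-1}(1,\dots,1,0)$. We can therefore fix $d_1$, depending on $n$, such that
\begin{equation}\label{eq:large}
\|P_n(\beta)^{-1}P_n'(\beta)\|\ge\frac{\sqrt{n-1}}{2\beta}.
\end{equation}
Next choose $\theta_n\ge2Ld_n$ with $\phi(\theta_n/2)\ge d_n$. On $H:=\bigoplus_{n\ge2}\C^n$ we set
\[
A:=\bigoplus_n(-\ii\theta_n),\qquad Q(z):=z+\gamma+\bigoplus_nW_n(z+\gamma-\ii\theta_n)\qquad(\Re z>\nu),
\]
and $M(z):=Q(z)/z$. The $n$-th block of $P(z)$ is $P_n(\zeta)$ with $\zeta=z+\gamma-\ii\theta_n$.

\emph{Step 2: proof of (a) and (b).} We have $\|W_n(\zeta)\|\le(1+\beta)d_nL/|\zeta+L|$. If $|z|\le\theta_n/2$, then $|\zeta+L|\ge\theta_n/2\ge Ld_n$, so $\|W_n(\zeta)\|\le1+\beta$. Otherwise $\|W_n(\zeta)\|\le(1+\beta)d_n\le(1+\beta)\phi(|z|)$. This proves (b) and the analyticity of $Q$.

It also shows that $M(z)/z-1/z=O(|z|^{-3/2})$ on $\C_{\Re\ge\rho}$. So $M(\dt)\chi_{\R_{\ge0}}x-\chi_{\R_{\ge0}}x$ is continuous on $\R$ and vanishes on $\R_{\le0}$. Thus $M$ is regularizing with $M_0=1$, and the problem is non-degenerate once (a) is known.

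Since $d_j=\beta^{-1}\sqrt{d_jd_{j+1}}$, we have $|\langle x|DNx\rangle|\le\beta^{-1}\langle x|Dx\rangle$. Moreover, $|\zeta+L|\le|\zeta|(1+L)\le|\zeta|(\Re\zeta+L)$ for $\Re\zeta>1$. Consequently
\[
\Re\langle x|W_n(\zeta)x\rangle\ge\frac L{|\zeta+L|}\Big(\frac{\Re\zeta+L}{|\zeta+L|}-\frac1{|\zeta|}\Big)\langle x|Dx\rangle\ge0.
\]
As $\Re z+\gamma>1$ and $A$ is skew-selfadjoint, we obtain (a) and $\|S(z)\|\le1$ on $\C_{\Re>\nu}$.

\emph{Step 3: the upper bound.} Let $u\in\U$, let $u^{(n)}$ be its $n$-th block, and put $a(t):=\e^{(\gamma-\ii\theta_n)t}u^{(n)}(t)$. With $a_{n+1}:=0$ and
\[
h_j(t):=\beta\int_{-\infty}^ta_{j+1}(s)\dd s,\qquad p_j(t):=\int_{-\infty}^tL\e^{-L(t-s)}(a_j-h_j)(s)\dd s,
\]
the equation reads
\[
a_j'=-d_jp_j,\qquad p_j'=L(a_j-h_j-p_j)\qquad(t>0).
\]
Let $c_j$ be the norm of $a_j|_{\R_{\le0}}$ in $H_{\mu+\gamma}(\R_{\le0};\C)$, so that $\sum_jc_j^2=|u^{(n)}_0|_\mu^2$. Since $\mu+\gamma\ge1$, the number $c_j$ dominates both the $L_1$-norm and the $L_2$-norm of $a_j$ on $\R_{\le0}$. Hence
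\[
|h_j(t)|\le\beta c_{j+1}\quad(t\le0),\qquad|p_j(0)|\le\sqrt{L/2}\,c_j+\beta c_{j+1}.
\]
Taking Laplace transforms, we get
\[
(\zeta^2+L\zeta+d_jL)\,\hat a_j(\zeta)=(\zeta+L)a_j(0)-d_jp_j(0)+d_jL\,\hat h_j(\zeta).
\]
As $L\ge4d_j$, the polynomial on the left equals $(\zeta+\alpha)(\zeta+\alpha')$ with $0<\alpha\le L/2\le\alpha'$ and $\alpha+\alpha'=L$. Put $k(t):=\int_0^t\e^{-\alpha(t-s)}\e^{-\alpha's}\dd s$. Then $0\le k\le2/L$ and $d_jL\int_0^\infty k=1$, and for $t\ge0$
\[
a_j(t)=\big(\e^{-\alpha t}+\alpha k(t)\big)a_j(0)-d_jk(t)p_j(0)+d_jL\int_0^tk(t-s)h_j(s)\dd s.
\]
The first term is bounded by $2|a_j(0)|$. The second is bounded by $c_j+\beta c_{j+1}$, since $L=4d_n^2$. The third is bounded by $\sup_{[0,t]}|h_j|$.

Let $\sigma>\beta$ and $m_j:=\sup_{t\ge0}\e^{-\sigma t}|a_j(t)|$. Then $\sup_{[0,t]}|h_j|\le\beta c_{j+1}+\frac\beta\sigma\e^{\sigma t}m_{j+1}$, and so
\[
m_j\le2|a_j(0)|+c_j+2\beta c_{j+1}+\frac\beta\sigma\,m_{j+1},\qquad m_{n+1}=0.
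\]
All $m_j$ are thus finite. Taking Euclidean norms gives
\[
\Big(1-\frac\beta\sigma\Big)\Big(\sum_jm_j^2\Big)^{1/2}\le2|u^{(n)}(0)|+(1+2\beta)|u^{(n)}_0|_\mu.
\]
The constants do not depend on $n$. Squaring and summing over $n$, we obtain \eqref{eq:ext} with exponent $\sigma-\gamma$. Hence $T$ extends to a $C_0$-semigroup, and $\omega(T)\le\beta-\gamma=\omega_0$. By Lemma \ref{lem:full}, $X=H\times Y$.

\emph{Step 4: the lower bound.} By \eqref{eq:large}, $SQ'$ is unbounded along the points $\omega_0+\ii\theta_n$. Thus $s_1\ge\omega_0$, and Theorem \ref{thm:main} gives $\omega(T)\ge\omega_0$.
\end{proof}

\begin{rem}
Take $\mu<0<\omega_0$. Then the evolutionary problem is exponentially stable by the accretivity criterion \cite[Proposition 2.1.5]{T}, while $\|T(t)\|$ grows exponentially. By (b) and Cauchy's estimate, $Q'$ and $\Phi_\lambda$ can be made to grow arbitrarily slowly on $\C_{\Re>\nu+1}$. So the boundedness of $\Phi$ in Theorem \ref{thm:differences}, and that of $Q'$ in Theorem \ref{thm:far}, cannot be relaxed to any growth bound.
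\end{rem}

\subsection{Degenerate problems}

Without non-degeneracy, the formula of Theorem \ref{thm:main} can fail in both directions. In the two examples below $A=0$, $\rho>1$ and $M(z)=Q(z)/z$. Since $Q$ is bounded on $\C_{\Re\ge\rho}$, the material law is regularizing with $M_0=0$.

\begin{example}
Let $H=\C$ and $Q(z)=(z+3)/(z-1)$. Then $s_0=-3$ and $s_1=1$. For $t>0$ the equation reads $u(t)=-4\int_{-\infty}^t\e^{t-s}u(s)\dd s$, which implies $u'=-3u$. By \eqref{eq:ext} and Theorem \ref{thm:lower}, $T$ is a $C_0$-semigroup with $\omega(T)=\max\{\mu,-3\}$. This is smaller than $s_1$ if $\mu<1$.
\end{example}

\begin{example}\label{exa:shift}
Let $\mu<0$, and let $(f_j)_{j\ge0}$ be the standard basis of $\ell_2$. Define $Vf_j:=\alpha_jf_{j+1}$, where $\alpha_j=\e^{-k^3}$ if $j=k^2$ and $\alpha_j=1$ otherwise. We have $\|V\|=1$, and $1$ is an approximate eigenvalue of $V$, since there are arbitrarily long runs of weights equal to $1$. Hence $\|\e^{tV}\|=\e^t$. On the other hand, $(\alpha_0\cdots\alpha_{j-1})^{1/j}\to0$, so
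\[
b(z):=(z-V)^{-1}f_0=\sum_{j\ge0}\alpha_0\cdots\alpha_{j-1}z^{-j-1}f_j
\]
continues analytically to $\C\setminus\{0\}$. On $H=\C\oplus\ell_2$ put
\[
Q(z):=\begin{pmatrix}1&0\\-b(z)&1\end{pmatrix}.
\]
Then $s_0=s_1=0$, and $Q'$ is bounded on $\C_{\Re>1}$. Every $u=(u^1,u^2)\in\U$ satisfies $u^1(t)=0$ and $u^2(t)=\e^{tV}u^2(0)$ for $t\ge0$. So $T$ is a $C_0$-semigroup with $\omega(T)\le1$. We claim that $\omega(T)=1$.

For $\varphi\in C_c^\infty(\R_{<0})$ let $x_\varphi:=\int_{-\infty}^0\e^{-sV}f_0\,\varphi(s)\dd s$. If $m>\rho$, then $(\varphi,e_mx_\varphi)$ is the history of an element of $\U$. Letting $m\to\infty$ gives $((0,x_\varphi),(\varphi,0))\in X$.

The pairs $(x_\varphi,\varphi)$ are dense in $\ell_2\times H_\mu(\R_{\le0};\C)$. Indeed, if $(y,h)$ is orthogonal to all of them, then
\[
\langle y|\e^{tV}f_0\rangle=-\overline{h(-t)}\,\e^{2\mu t}\qquad(t>0\text{ a.e.}),
\]
and this function lies in $H_\mu(\R_{\ge0};\C)$. Its Laplace transform $\langle y|b(z)\rangle$ is then analytic at $0$. This forces $y=0$ and hence $h=0$.

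It follows that $((0,x),0)\in X$ for all $x\in\ell_2$. The first component of the corresponding orbit is $(0,\e^{tV}x)$. Thus $\omega(T)=1>\max\{\mu,s_0,s_1\}$, and Theorem \ref{thm:far} also fails for degenerate problems.
\end{example}

\section{Notes}\label{sec:notes}

The semigroup $T$ and the criterion for its existence are due to Trostorff \cite{T,T2}. Like \cite[Theorem 3.3.7]{T}, our theorems take this existence as a hypothesis. The comparison of the points $z$ and $z+\lambda$ comes from the proof of that theorem, which in turn follows \cite[Theorem 5.2.1]{ABHN}.

The form of the resolvent in Lemma \ref{lem:resolvent}, and its combination with the Gearhart--Pr\"u\ss{} Theorem, are standard for delay equations; see B\'atkai and Piazzera \cite{BP}. For parabolic equations with delay in the highest order terms, B\'atkai and Schnaubelt \cite{BS} characterized stability by estimates of the inverse characteristic function as an operator into $D(A)$. The function $\Delta$ plays a comparable role here. The compactness argument for Theorem \ref{thm:finite} is familiar from equations with infinite delay \cite{HK}. Exponential stability of differential-algebraic equations with bounded coefficients was characterized in \cite{TW}.

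The difference between $s_0$ and $\omega(T)$ is an instance of the difference between input-output stability and internal stability. Weiss and Rebarber \cite{WR} showed that the two agree for well-posed linear systems which are optimizable and estimatable. The construction in Theorem \ref{thm:counter} borrows from Zabczyk \cite{Z} the device of moving ever larger Jordan blocks along the imaginary axis. Here the blocks are multiplied by large diagonal matrices, which hide their instability from $S$ but cancel in the logarithmic derivative.

One case is not settled by an explicit formula: degenerate problems with $\dim H=\infty$ which violate \eqref{BD}. Theorem \ref{thm:lower} and Lemma \ref{lem:resolvent} still give $\omega(T)=\max\{\mu,s(r)\}\ge s_0$, but $r$ involves the space of admissible histories. Example \ref{exa:shift} shows that $s_0$ and $s_1$ do not suffice in this case. We do not know a similarly simple function of $M$ and $A$ that could replace them.

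\end{document}
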